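\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\av}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{A short proof of the semi-classical K.A.M. theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of Roy's theorem on the non-resonant quasimodes of
a perturbed integrable operator $\hat H+\hbar^{\kappa}\hat K$ on the torus. No
normal form is used. Each quasimode is a plane wave multiplied by the
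exponential of a function, which is found by Picard iteration. The argument
also widens the range of the parameters, improves the remainder in the
quasi-eigenvalue, and covers non-self-adjoint perturbations.
\end{abstract}

\section{Introduction}

\subsection{Quasimodes of perturbed integrable operators}

Let $H(\xi)$ be a completely integrable Hamiltonian, written in angle-action
coordinates $(x,\xi)\in\T^d\times\R^d$, where $\T^d=(\R/2\pi\Z)^d$. Its
quantization $\hat H=H(\hbar D)$, with $D=-i\partial_x$, has the eigenfunctions
$e_k(x)=e^{ik\cdot x}$ and the eigenvalues $H(\hbar k)$, $k\in\Z^d$. By K.A.M.
theory, most invariant tori of a non-degenerate $H$ survive a small
perturbation, and approximate eigenfunctions can be attached to them
\cite{CdV,Laz,Pop}. Roy \cite{Roy} proved a version of this principle for
\[
\hat P=\hat H+\hbar^{\kappa}\hat K,\qquad \kappa>0,
\]
where $\hat K$ is an $\hbar$-pseudodifferential operator. The purpose of this
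paper is to prove his theorem directly.

Throughout, $H$ is real, smooth and independent of $\hbar$, and its derivatives
of order at least $2$ are bounded. We write $\|\cdot\|$ for the $L^2$ norm with
respect to the normalized measure on $\T^d$, and $\av{K}(\xi)$ for the mean of
$K(\cdot,\xi)$. An \emph{$\hbar^\infty$-quasimode} is a family of pairs
$(\varphi,E)$ with $\|\varphi\|=1$ and
$\|(\hat P-E)\varphi\|=O(\hbar^\infty)$. The symbol classes $\Psi^a_\delta$ and
Bryuno's nondegeneracy condition are recalled in Definitions \ref{def:symbol}
and \ref{def:nd}.

\begin{thm}\label{thm:main}
Let $H$ be non-degenerate, $0<\delta<\kappa/2$ and $K\in\Psi^0_\delta$. For
every $\varepsilon>0$ there is an explicit zone $\cZ\subset\R^d$, depending on
$\hbar$, with $\vol(\cZ\cap\cO)=O(\hbar^{\delta-\varepsilon})$ for each ball
$\cO$, and with the following property. To every $k\in\Z^d$ such that
$\hbar k\notin\cZ$ corresponds an $\hbar^\infty$-quasimode of $\hat P$
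satisfying
\begin{itemize}
\item $E=H(\hbar k)+\hbar^{\kappa}\av{K}(\hbar k)+O(\hbar^{2\kappa-2\delta})$,
\item $\|\varphi-e_k\|=O(\hbar^{\kappa-1-\delta})$.
\end{itemize}
All estimates are uniform in $k$.
\end{thm}

This follows from Theorem \ref{thm:quasimodes} and Proposition
\ref{prop:volume}, which are slightly more precise.

\subsection{A result by Roy}

Feldman, Kn\"orrer and Trubowitz \cite{FKT} showed that most large eigenvalues
of $-\Delta$ on a generic flat torus of dimension at most $3$ are stable when a
potential is added. The semi-classical counterpart is Theorem~1 of \cite{Roy},
whose precise form is given in Section~4 of that paper.

\begin{thm}[Roy]\label{thm:roy}
Suppose in addition that $H$ and $\nabla H$ are bounded, that $\hat K$ is
self-adjoint and that $\delta<\min(1,\kappa/3)$. Then the conclusions of
Theorem \ref{thm:main} hold with the remainder $O(\hbar^{\kappa+\alpha})$ in
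$E$, where $\alpha=\min(1-\delta,\kappa-3\delta)$. Moreover
$E=H(\hbar k)+\hbar^\kappa F(\hbar k)$ for a symbol
$F(\xi)\in\Psi^0_\delta$.
\end{thm}

We recover all of this. Indeed $\kappa+\alpha<2\kappa-2\delta$, the symbol $F$
is provided by Theorem \ref{thm:quasimodes}, and our zone is contained in
Roy's for small $\hbar$ (Remark \ref{rem:zones}).

Roy conjugates $\hat P$ to a normal form by a sequence of unitary operators.
This needs a symbolic calculus for products and adjoints, an Egorov-type
expansion, a symmetrization at each step, and a resummation of the unitary
operators. Bambusi, Langella and Montalto \cite{BLM} treat the related
high-energy problem by a normal form as well, using the Weyl calculus and
Egorov's theorem; see also \cite{PS}. None of these tools is needed below. In
exchange, we do not obtain two things which a normal form gives and which are
not part of Theorem \ref{thm:roy}: information inside the resonant zone, and
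the orthogonality of the quasimodes.

\subsection{The exponential ansatz}

We look for a quasimode proportional to $e^{u}e_k$, where $u(x)$ is a complex
function. For $\hat P=-\hbar^2\Delta+\hbar^\kappa V$ and $\xi=\hbar k$, the
eigenvalue equation becomes the Riccati equation
\[
|\xi|^2+\big(2\hbar\,\xi\cdot Du+\hbar^2D\cdot Du\big)+\hbar^\kappa V
+\hbar^2Du\cdot Du=E .
\]
Away from resonances, inverting the linear part costs $\hbar^{-1-\delta}$, so
$u$ has size $\hbar^{\kappa-1-\delta}$. This may be large. The quadratic term,
however, has size $\hbar^{2\kappa-2\delta}$, which is small compared with
$\hbar^\kappa$ when $\delta<\kappa/2$. The equation can therefore be solved by
iteration.

For a general $\hat P$, we expand $e^{-u}\hat Pe^{u}$ in iterated commutators
with $u$. Since $u$ is a multiplication operator, each commutator is given
exactly by finite differences of the symbol. It is not necessary to keep the
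real part of $u$ bounded: normalizing $e^u$ costs at most a fixed power of
$\hbar$, which is harmless for an $O(\hbar^\infty)$ error.

The ingredients are classical. The ansatz is that of the WKB method and of
logarithmic perturbation theory \cite{AA}. Its expansion in commutators is the
basis of the coupled-cluster method \cite{CK}, and equations of this kind have
been solved by fixed point arguments for quantum spin systems \cite{DK}, following
\cite{KT}. The symbol classes and the smooth regularization of the small
divisors are taken from \cite{Roy}; as in \cite{PS}, our divisors are
differences of $H$ rather than derivatives. What we add is the observation that
these ideas together give the whole of Theorem \ref{thm:main}.

\subsection{Plan of the paper}

Section \ref{sec:pdo} proves the two facts about symbols that we need. Section
\ref{sec:riccati} defines the resonant zone and solves the Riccati equation.
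Section \ref{sec:quasimodes} builds the quasimodes and measures the zone. No
result from the papers cited is used in the proofs.

\section{Pseudodifferential operators on the torus}\label{sec:pdo}

\subsection{Classes of symbols}

We fix $\delta\ge0$ and drop it from the notation of the classes.

\begin{defn}\label{def:symbol}
The class $\Psi^a=\Psi^a_\delta$ consists of the families of smooth functions
$A(x,\xi)$ on $\T^d\times\R^d$, indexed by $\hbar\in(0,1]$, such that
$|\partial_x^\mu\partial_\xi^\beta A|\le C_{\mu\beta}\,\hbar^{a-\delta|\beta|}$
for all multi-indices $\mu,\beta$.
\end{defn}

Write $A=\sum_m\tilde A(m,\xi)e_m$. Integration by parts in $x$ shows that
$A\in\Psi^a$ if and only if
\begin{equation}\label{eq:fourier}
|\partial_\xi^\beta\tilde A(m,\xi)|\le
C_{\beta s}\,\hbar^{a-\delta|\beta|}(1+|m|)^{-s}
\qquad\text{for all }\beta,s.
\end{equation}
The operator $\hat A$ is defined by $\hat Ae_k=A(x,\hbar k)e_k$. It is
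continuous on $C^\infty(\T^d)$ whenever $A$ and its $x$-derivatives grow at
most polynomially in $\xi$. This is the case for $P=H+\hbar^\kappa K$. If
$A\in\Psi^a$, then $\hat A=\sum_me_m\tilde A(m,\hbar D)$ has norm at most
$\sum_m\sup_\xi|\tilde A(m,\xi)|=O(\hbar^a)$ on $L^2$.

\subsection{Asymptotic sums and commutators}

The first lemma is Borel's; we recall its proof.

\begin{lem}\label{lem:borel}
Let $\sigma>0$ and $A_j\in\Psi^{a+j\sigma}$ for $j\ge0$. There is a symbol $A$
such that $A-\sum_{j<N}A_j\in\Psi^{a+N\sigma}$ for every $N\ge0$.
\end{lem}

\begin{proof}
Choose $\hbar_j\downarrow0$ such that
$|\partial_x^\mu\partial_\xi^\beta A_j|\le
2^{-j}\hbar^{a+(j-1)\sigma-\delta|\beta|}$ whenever $\hbar\le\hbar_j$ and
$|\mu|+|\beta|\le j$. Let $A=\sum_j\mathbf 1_{\hbar\le\hbar_j}A_j$, a finite
sum for each $\hbar$. Fix $N,\mu,\beta$. The terms with
$j>N+|\mu|+|\beta|$ contribute at most $\hbar^{a+N\sigma-\delta|\beta|}$ to
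$\partial_x^\mu\partial_\xi^\beta A$. The other terms with $j\ge N$ are finite
in number and lie in $\Psi^{a+N\sigma}$. For $j<N$, the difference
$\mathbf 1_{\hbar\le\hbar_j}A_j-A_j$ vanishes for small $\hbar$, so it lies in
every class.
\end{proof}

Put $\Delta_mA(x,\xi)=A(x,\xi+\hbar m)-A(x,\xi)$. Given symbols
$u_1,\dots,u_n$ and a parameter $\eta\in\R^d$, define
\[
[A;u_1,\dots,u_n]_\eta(x,\xi)=\sum_{m_1,\dots,m_n\in\Z^d}
\Delta_{m_1}\cdots\Delta_{m_n}A(x,\xi)\prod_{j=1}^n\tilde u_j(m_j,\eta)\,e_{m_j}(x).
\]
The bracket without a subscript denotes the function of $(x,\xi)$ obtained by
setting $\eta=\xi$.

\begin{lem}\label{lem:comm}
\begin{enumerate}
\item[(a)] $[A;u_1,\dots,u_n]_\eta$ is the symbol of the iterated commutator
$[\cdots[\hat A,v_1],\dots,v_n]$, where $v_j$ is multiplication by
$u_j(\cdot,\eta)$.
\item[(b)] Suppose that $\partial_\xi^\beta A\in\Psi^a$ for all $|\beta|=n$ and
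that $u_j\in\Psi^{b_j}$. Put $c=a+\sum_j(1+b_j)$. Then $[A;u_1,\dots,u_n]$
belongs to $\Psi^c$, and so does $[A;u_1,\dots,u_n]_\eta$, uniformly in $\eta$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We have
$\hat A(e_me_k)-e_m\hat Ae_k=\Delta_mA(x,\hbar k)\,e_me_k$, so $[\hat A,e_m]$
has the symbol $e_m\Delta_mA$. Iterate this identity and sum the Fourier series
of the $v_j$.

(b) By the fundamental theorem of calculus,
\[
\Delta_{m_1}\cdots\Delta_{m_n}A=\hbar^n\int_{[0,1]^n}
(m_1\cdot\partial_\xi)\cdots(m_n\cdot\partial_\xi)
A\Big(x,\xi+\hbar\sum_jt_jm_j\Big)\,dt .
\]
This is $\hbar^n|m_1|\cdots|m_n|$ times a symbol bounded in $\Psi^a$ uniformly
in the $m_j$. Now differentiate the series term by term. Each derivative in
$\xi$ or $\eta$ costs $\hbar^{-\delta}$, each derivative in $x$ costs at most a
factor $1+\sum|m_j|$, and all powers of the $|m_j|$ are absorbed by
\eqref{eq:fourier} for the $u_j$.
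\end{proof}

\section{The non-resonant Riccati equation}\label{sec:riccati}

From now on we assume
\begin{equation}\label{eq:hyp}
K\in\Psi^0,\qquad \delta\ge0,\qquad \sigma:=\kappa-2\delta>0,\qquad 0<\gamma<1 .
\end{equation}

\subsection{Resonances and the homological equation}

For $m\in\Z^d\setminus\{0\}$ and $\theta=m/|m|$, let
\begin{equation}\label{eq:omega}
\omega_m(\xi)=\frac{\Delta_mH(\xi)}{\hbar|m|}
=\int_0^1\partial_\theta H(\xi+t\hbar m)\,dt .
\end{equation}
Every derivative of $\omega_m$ of positive order is bounded uniformly in $m$
and $\hbar$.

\begin{defn}
The \textbf{resonant zone} is
\[
\cZ=\bigcup_{0<|m|\le\hbar^{-\gamma}}\cZ_m,\qquad
\cZ_m=\{\xi\in\R^d:\ |\omega_m(\xi)|<\hbar^\delta\}.
\]
\end{defn}

\begin{lem}[Homological equation]\label{lem:hom}
There is a linear map $G$ which sends $\Psi^b$ into $\Psi^{b-1-\delta}$ for
every $b$, such that for each $f\in\Psi^b$,
\[
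[H;Gf]+f=\av{f}+O(\hbar^\infty)\qquad
\text{uniformly for }x\in\T^d,\ \xi\notin\cZ .
\]
\end{lem}

\begin{proof}
Fix $\phi\in C^\infty(\R)$ with $\phi(t)=1/t$ for $|t|\ge1$. Put
$t_m=\hbar^{-\delta}\omega_m(\xi)$ and
\[
Gf=-\hbar^{-1-\delta}\sum_{m\ne0}\frac{\phi(t_m)}{|m|}\,\tilde f(m,\xi)\,e_m .
\]
The function $\phi$ and its derivatives are bounded. By the chain rule,
$\phi(t_m)$ is bounded in $\Psi^0$ uniformly in $m$, so
$Gf\in\Psi^{b-1-\delta}$ by \eqref{eq:fourier}. Since
$\Delta_mH=\hbar^{1+\delta}|m|\,t_m$,
\[
[H;Gf]+f-\av{f}=\sum_{m\ne0}\big(1-t_m\phi(t_m)\big)\tilde f(m,\xi)\,e_m .
\]
The factor $1-t\phi(t)$ is bounded and vanishes for $|t|\ge1$. For
$\xi\notin\cZ$, only the terms with $|m|>\hbar^{-\gamma}$ remain, and their sum
is $O(\hbar^\infty)$ by \eqref{eq:fourier}.
\end{proof}

\subsection{Solution of the nonlinear equation}

Define $Q_1(f)=[\hbar^\kappa K;Gf]$ and, for $n\ge2$,
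$Q_n(f)=\frac1{n!}[P;Gf,\dots,Gf]$ with $n$ copies of $Gf$. For $N\ge1$ set
\[
T_N(f)=\hbar^\kappa K+Q_1(f)+\dots+Q_N(f).
\]
These definitions are arranged so that, with $u=Gf$,
\begin{equation}\label{eq:split}
P+\sum_{n=1}^N\frac1{n!}[P;\underbrace{u,\dots,u}_{n}]=H+[H;Gf]+T_N(f).
\end{equation}
The left side is the commutator expansion of $e^{-u}\hat Pe^u$, truncated at
order $N$. By Lemma \ref{lem:hom}, the right side is nearly independent of $x$
as soon as $f$ is nearly a fixed point of $T_N$.

We count orders with Lemma \ref{lem:comm}(b). The first $\xi$-derivatives of
$\hbar^\kappa K$ lie in $\Psi^{\kappa-\delta}$, so $Q_1$ maps $\Psi^b$ into
$\Psi^{b+\sigma}$. For $n\ge2$, the $\xi$-derivatives of $P$ of order $n$ lie
in $\Psi^0+\Psi^{\kappa-n\delta}\subset\Psi^{(2-n)\delta}$. Hence, if one of
$g_1,\dots,g_n$ is in $\Psi^b$ and the others are in $\Psi^\kappa$, then
\begin{equation}\label{eq:order}
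[P;Gg_1,\dots,Gg_n]\in\Psi^{b+(n-1)\sigma}\qquad(n\ge2),
\end{equation}
because $(2-n)\delta+(b-\delta)+(n-1)(\kappa-\delta)=b+(n-1)\sigma$. The same
holds for the bracket with subscript $\eta$, uniformly in $\eta$. By
multilinearity we deduce that, for $f,g\in\Psi^\kappa$,
\begin{equation}\label{eq:contract}
f-g\in\Psi^b\quad\Longrightarrow\quad T_N(f)-T_N(g)\in\Psi^{b+\sigma}.
\end{equation}

\begin{prop}\label{prop:fixed}
There is $f\in\hbar^\kappa K+\Psi^{\kappa+\sigma}$ such that
$T_N(f)-f\in\Psi^{\kappa+N\sigma}$ for every $N\ge1$.
\end{prop}

\begin{proof}
Let $f_0=0$ and $f_N=T_N(f_{N-1})$, so that $f_1=\hbar^\kappa K$. For $N\ge1$,
\[
f_{N+1}-f_N=Q_{N+1}(f_N)+\big(T_N(f_N)-T_N(f_{N-1})\big).
\]
By induction, \eqref{eq:order} and \eqref{eq:contract} give
$f_{N+1}-f_N\in\Psi^{\kappa+N\sigma}$ for all $N\ge0$. Lemma \ref{lem:borel}
yields $f$ with $f-f_N\in\Psi^{\kappa+N\sigma}$ for all $N\ge0$. In particular
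$f-\hbar^\kappa K\in\Psi^{\kappa+\sigma}$. Finally,
\[
T_N(f)-f=\big(T_N(f)-T_N(f_{N-1})\big)+(f_N-f)
\]
lies in $\Psi^{\kappa+N\sigma}$ by \eqref{eq:contract}.
\end{proof}

\section{Application: quasimodes}\label{sec:quasimodes}

Let $f$ be given by Proposition \ref{prop:fixed}, and put
\[
u=Gf\in\Psi^{\kappa-1-\delta},\qquad
F=\hbar^{-\kappa}\av{f}\in\av{K}+\Psi^{\kappa-2\delta}.
\]

\begin{thm}[Non-resonant quasimodes]\label{thm:quasimodes}
Assume \eqref{eq:hyp}. For $k\in\Z^d$ with $\hbar k\notin\cZ$, let
$v=u(\cdot,\hbar k)$ and
\[
\varphi=\frac{e^{v}e_k}{\|e^v\|},\qquad E=H(\hbar k)+\hbar^\kappa F(\hbar k).
\]
Then $\|(\hat P-E)\varphi\|=O(\hbar^\infty)$ and
$\|\varphi-e_k\|=O(\hbar^{\kappa-1-\delta})$, uniformly in $k$.
\end{thm}

\begin{proof}
Put $w=v-\max\operatorname{Re}v$ and $\psi=e^we_k$. Then
$\varphi=\psi/\|\psi\|$, and $|e^{tw}|\le1$ for $t\ge0$. Let $C_0=\hat P$ and
$C_{n+1}=[C_n,w]=[C_n,v]$. The smooth path
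$g(t)=e^{(1-t)w}\hat P(e^{tw}e_k)$ in $C^\infty(\T^d)$ satisfies
\[
g(1)=\hat P\psi,\qquad g^{(n)}(t)=e^{(1-t)w}\,C_n(e^{tw}e_k).
\]
Fix $N\ge1$. By Lemma \ref{lem:comm}(a) and \eqref{eq:order}, the operator
$C_{N+1}$ has norm $O(\hbar^{\kappa+N\sigma})$ on $L^2$. Therefore
$\|g^{(N+1)}(t)\|=O(\hbar^{\kappa+N\sigma})$ for $0\le t\le1$.

By Lemma \ref{lem:comm}(a) again, $g^{(n)}(0)=e^wC_ne_k$ is the product of
$\psi$ and the $n$-fold bracket $[P;u,\dots,u]$ evaluated at $\xi=\hbar k$.
Taylor's formula and \eqref{eq:split} thus give, in $L^2$,
\[
\hat P\psi=\big(H+[H;Gf]+T_N(f)\big)\big|_{\xi=\hbar k}\,\psi
+O(\hbar^{\kappa+N\sigma}).
\]
By Proposition \ref{prop:fixed} and Lemma \ref{lem:hom}, the factor in front of
$\psi$ equals $E+O(\hbar^{\kappa+N\sigma})$, uniformly in $x$. Since $N$ is
arbitrary, $\|(\hat P-E)\psi\|=O(\hbar^\infty)$.

It remains to normalize. We have
$|\nabla w|\le C\hbar^{\kappa-1-\delta}\le C/\hbar$, and $|\psi|=1$ at some
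point. Hence $|\psi|\ge e^{-C}$ on a ball of radius $\hbar$, and
$\|\psi\|\ge c\,\hbar^{d/2}$ with $c>0$. This proves the first estimate.

For the second, if $\sup|v|\le1$ then
$\|\varphi-e_k\|\le2\|e^v-1\|\le4\sup|v|$. If $\sup|v|>1$ the same bound is
trivial, since $\varphi$ and $e_k$ are unit vectors. In both cases we conclude
from $\sup|v|=O(\hbar^{\kappa-1-\delta})$.
\end{proof}

If $\hat K$ is self-adjoint, then
$|\operatorname{Im}E|\le\|(\hat P-E)\varphi\|$ and
$\av{K}(\hbar k)=\langle\hat Ke_k,e_k\rangle$ is real, so $E$ may be replaced by
its real part. Note also that
$|(\hbar D-\hbar k)\varphi|\le C\hbar^{\kappa-\delta}|\varphi|$. Thus $\varphi$
concentrates near the torus $\xi=\hbar k$ even when $\kappa\le1+\delta$, in
which case the bound on $\varphi-e_k$ says nothing.

Nondegeneracy has played no role so far. It serves only to show that $\cZ$ is
small.

\begin{defn}\label{def:nd}
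$H$ is \textbf{non-degenerate} if, for every unit vector $\theta\in\R^d$, the
function $\partial_\theta H$ and its gradient have no common zero. Equivalently,
the $d\times(d+1)$ matrix $(\nabla^2H,\nabla H)$ has rank $d$ everywhere. This
is Bryuno's condition; see \cite{RoyND}.
\end{defn}

\begin{prop}\label{prop:volume}
Let $H$ be non-degenerate and $\delta>0$. For every ball $\cO\subset\R^d$,
\[
\vol(\cZ\cap\cO)=O(\hbar^{\delta-d\gamma}),\qquad
\hbar^d\,\#(\cZ\cap\cO\cap\hbar\Z^d)=O(\hbar^{\min(\delta,1)-d\gamma}).
\]
\end{prop}

\begin{proof}
Enclose $\cO$ in a closed cube. By compactness there is $c>0$ such that
$|\partial_\theta H|+\max_j|\partial_j\partial_\theta H|\ge4c$ on this cube for
all unit vectors $\theta$. Let $0<|m|\le\hbar^{-\gamma}$. By \eqref{eq:omega},
$\omega_m-\partial_\theta H=O(\hbar^{1-\gamma})$ in the $C^1$ norm. For small
$\hbar$, it follows that $\max_j|\partial_j\omega_m|\ge2c$ at every point of the
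cube which lies in $\cZ_m$.

The second derivatives of $\omega_m$ are uniformly bounded. We can therefore cut
the cube into finitely many smaller cubes, independent of $m$ and $\hbar$, on
which each $\partial_j\omega_m$ varies by at most $c$. If a small cube meets
$\cZ_m$, there is an index $j$ with $|\partial_j\omega_m|\ge c$ on all of it.
Inside that cube, each line parallel to the $j$-th axis meets $\cZ_m$ in an
interval of length at most $2\hbar^\delta/c$. Consequently $\cZ_m\cap\cO$ has
volume $O(\hbar^\delta)$ and contains $O(\hbar^{1-d}(\hbar^{\delta-1}+1))$
points of $\hbar\Z^d$. Now sum over the $O(\hbar^{-d\gamma})$ values of $m$.
\end{proof}

Theorem \ref{thm:main} follows on taking $\gamma<\min(1,\varepsilon/d)$. We end
with two remarks on its relation to the formulation in \cite{Roy}.

\begin{rem}\label{rem:zones}
Roy's quasimodes are indexed by the lattice points of a non-resonant block
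$\mathcal B_0$, which is defined for positive $\delta,\gamma$ and used with
$\delta+\gamma<1$. By its definition, a point $\xi\in\mathcal B_0$ satisfies
$|m\cdot\nabla H(\xi)|\ge2\hbar^\delta|m|$ for all $0<|m|\le\hbar^{-\gamma}$.
Then \eqref{eq:omega} gives
$|\omega_m(\xi)|\ge2\hbar^\delta-O(\hbar^{1-\gamma})\ge\hbar^\delta$ for small
$\hbar$. Hence $\mathcal B_0\cap\cZ=\emptyset$, and Theorem
\ref{thm:quasimodes} applies on all of $\mathcal B_0$.
\end{rem}

\begin{rem}
In \cite{Roy} the nondegeneracy hypothesis is described as equivalent to
Bryuno's, with a reference to \cite{RoyND}, but it is written out for rational
directions only. It has to be read for all real directions, as in \cite{RoyND}
and Definition \ref{def:nd}, for otherwise the theorem fails.

Indeed, let $d=2$ and $H(\xi)=\arctan(\nu\cdot\xi)$, where $\nu=(1,a)$ and the
irrational number $a$ is chosen so that $|\nu\cdot m_j|\le e^{-5|m_j|}$ along a
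sequence $m_j\to\infty$ in $\Z^2$. The condition holds for rational directions,
since $m\cdot\nabla H$ never vanishes for $m\in\Z^2\setminus\{0\}$. Take
$K=\sum_{m\ne0}e^{-|m|}e_m$, $\kappa=2$, $\delta=1/2$ and
$\hbar=|\nu\cdot m_j|^{1/2}$. For any family $k$, Theorem \ref{thm:roy} asks for
$E=H(\hbar k)+O(\hbar^{5/2})$ and $\varphi=e_k+O(\hbar^{1/2})$. As
$|\Delta_{m_j}H|\le\hbar^3$, the coefficient of $e_{k+m_j}$ in
$(\hat P-E)\varphi$ is then $\hbar^2\big(e^{-|m_j|}+O(\hbar^{1/2})\big)$. Since
$e^{-|m_j|}\ge\hbar^{2/5}$, this is not $O(\hbar^\infty)$.
\end{rem}

\end{document}
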